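\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\CB}{\mathsf{C}_{\Baire}}
\newcommand{\CC}{\mathsf{C}_{2^{\N}}}
\newcommand{\SC}{\boldsymbol{\Sigma}^1_1\text{-}\mathsf{C}_{\N}}
\newcommand{\Lim}{\mathsf{lim}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\IS}[2]{\mathsf{IS}\text{-}\mathsf{Copy}^{#1}_{#2}}
\newcommand{\SG}[2]{\mathsf{S}\text{-}\mathsf{Copy}^{#1}_{#2}}
\newcommand{\leW}{\leq_{\mathrm{W}}}
\newcommand{\lesW}{\leq_{\mathrm{sW}}}
\newcommand{\eqW}{\equiv_{\mathrm{W}}}
\newcommand{\eqsW}{\equiv_{\mathrm{sW}}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\EGr}{\mathbf{EGr}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\co}[1]{\overline{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Iso}{Iso}

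\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Induced copies of infinite graphs and closed choice on Baire space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a countably infinite graph $G$, and consider the task of finding an induced copy of $G$ in a graph known to contain one. Cipriani and Pauly proved that this task is Weihrauch equivalent to closed choice on Baire space relative to some oracle, and asked whether the oracle can be removed when $G$ is computable or c.e. We answer this positively and determine exactly which graphs need no oracle: the equivalence holds if and only if the isomorphism class of $G$ is $\Sigma^1_1$, and it is then a strong equivalence. The reduction from closed choice also holds whenever the edge relation of $G$ is $\Sigma^1_1$ or $\Pi^1_1$, but it fails for a graph whose edge relation is the union of a $\Sigma^1_1$ set and a $\Pi^1_1$ set. Finally, we characterize the problems with closed solution sets that reduce to the task for every infinite $G$.
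\end{abstract}

\tableofcontents

\section{Introduction}

We determine when the search for an induced copy of a fixed infinite graph has the Weihrauch degree of $\CB$, the problem of finding a path through an ill-founded tree. For a countable graph $G$, the problem $\IS{}{G}$ receives a graph containing an induced copy of $G$ and has to return such a copy. It has four versions, since the input and the output can each be given by a characteristic function or by an enumeration.

Hirst and Lempp \cite{HL} exhibited a computable graph for which it is $\Sigma^1_1$-complete to decide whether a computable graph contains it as a subgraph. BeMent, Hirst and Wallace \cite{BHW} placed decision problems of this kind in the Weihrauch lattice. The search problem is due to Cipriani and Pauly \cite{CP}, and their main theorem about it is our starting point. (Statement numbers in \cite{CP} refer to the arXiv version.)

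\begin{theorem*}[{\cite[Theorem 4.5]{CP}}]
For every infinite graph $G$, we have $\IS{}{G}\eqW\CB$ relative to some oracle.
\end{theorem*}

They dispense with the oracle in two cases. The first is that of computable graphs with finitely many vertices of finite degree; c.e.\ graphs are allowed here if the input is enumerated. The second is that of c.e.\ graphs with finitely many vertices of infinite degree. They ask whether the oracle can be removed for all computable or c.e.\ graphs \cite[Question 5.3]{CP}. We know of no later progress on this question.

Our main result, Theorem~\ref{thm:main}, gives a positive answer under the weakest possible hypothesis. Writing $\Iso(G)$ for the isomorphism class of an infinite graph $G$, we prove for each of the four versions that
\[
\IS{}{G}\eqW\CB\iff \IS{}{G}\eqsW\CB\iff \Iso(G)\text{ is }\Sigma^1_1 .
\]
This covers all hyperarithmetical graphs, and also some graphs with no hyperarithmetical copy. Its relativization identifies exactly the oracles that work in the theorem of Cipriani and Pauly.

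Some hypothesis is clearly needed for the upper bound, because a solution contains a copy of $G$. One might still expect the lower bound $\CB\leW\IS{}{G}$ to hold for every infinite graph. We disprove this, and we show that counterexamples appear immediately above the classes $\Sigma^1_1$ and $\Pi^1_1$. Table~\ref{tab} collects these results. We also determine how much of the lower bound survives for all graphs. Among problems with closed solution sets, the strongest one that reduces to $\IS{}{G}$ for every infinite $G$ is $\SC$ if inputs are characteristic functions, and $\Lim\times\SC$ if they are enumerations (Theorem~\ref{thm:common}).

\begin{table}[ht]
\centering
\begin{tabular}{|p{6.6cm}|c|c|}\hline
Infinite graph $G$ & $\CB\leW\IS{}{G}$ & $\IS{}{G}\leW\CB$\\ \hline
$\Iso(G)$ is $\Sigma^1_1$, e.g.\ $G$ is computable, c.e.\ or hyperarithmetical & yes & yes\\ \hline
the edge relation is $\Sigma^1_1$ or $\Pi^1_1$ & yes & iff $\Iso(G)$ is $\Sigma^1_1$\\ \hline
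$G$ or its complement has finitely many vertices of finite degree & yes & iff $\Iso(G)$ is $\Sigma^1_1$\\ \hline
a certain graph whose edge relation is the union of a $\Sigma^1_1$ and a $\Pi^1_1$ set & no & no\\ \hline
\end{tabular}
\caption{Theorems \ref{thm:main}, \ref{thm:lower} and \ref{thm:counter}. Every entry holds for all four versions.}
\label{tab}
\end{table}

After the preliminaries of \S\ref{sec:background}, we introduce in \S\ref{sec:expanding} an isoperimetric property that holds of every infinite graph or of its complement. As in \cite{CP}, we turn a tree into a graph and recover a path by counting the vertices of a solution above each node. The thresholds for this count are what the oracle supplies in \cite{CP}. We store them in the tree one level ahead, so that each decoded node reveals the threshold needed for the next. In \S\ref{sec:search} we prove the main theorem, with extensions to non-induced subgraphs and to relational structures. Arbitrary graphs are treated in \S\ref{sec:arbitrary}. The argument there uses finite sets with reservoirs, in the style of Mathias forcing in computable Ramsey theory (see e.g.\ \cite{CJS}). The idea of measuring a hard problem by the problems of a restricted kind below it follows Goh, Pauly and Valenti \cite{GPV}.

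\section{Background}\label{sec:background}

\subsection{Strings, graphs and trees}

Our notation is mostly that of \cite{CP}. For finite strings of natural numbers, $|\sigma|$ is the length, $\sigma i$ is $\sigma$ followed by $i$, and $\sigma\sqsubseteq\tau$ means that $\sigma$ is an initial segment of $\tau$. Two strings are \emph{comparable} if one is an initial segment of the other. We write $x[n]$ for the initial segment of $x$ of length $n$. A \emph{tree} is a set of strings closed under initial segments, and it is \emph{ill-founded} if it has an infinite path. Finite objects are identified with their codes, and sets with their characteristic functions.

Graphs are undirected and loopless, with $V(G)\subseteq\N$. The complement of $G$ is $\co G$, and the subgraph induced by $X\subseteq V(G)$ is $G_{\restriction X}$. A graph is \emph{universal} if it contains an induced copy of every countable graph. We fix a computable presentation $\U$ of the Rado graph with vertex set $\N$. It is universal, so a graph is universal exactly when it contains an induced copy of $\U$. Complements of universal graphs are universal. A set $X\subseteq V(H)$ is \emph{large} if $H_{\restriction X}$ is universal.

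The following is the well-known indivisibility of the Rado graph; see \cite{Cam}.

\begin{lemma}\label{lem:indiv}
If a large set is partitioned into finitely many pieces, then one piece is large. In particular, a large set remains large when finitely many vertices are removed.
\end{lemma}
\begin{proof}
Two pieces suffice. Suppose that $X_0$ contains no induced copy of $K_0$, and $X_1$ none of $K_1$. Consider the graph obtained by substituting a copy of $K_1$ for each vertex of $K_0$. If it embedded into $X_0\cup X_1$, each of these copies would have a vertex in $X_0$. Those vertices would induce $K_0$, a contradiction.
\end{proof}

\subsection{Weihrauch reducibility}

See \cite{BGP} for Weihrauch reducibility and \cite{Sacks} for the lightface classes $\Sigma^1_1$ and $\Pi^1_1$. A \emph{problem} is a partial multi-valued function on $\Baire$; numbers, trees and graphs are handled through their names. We write $f\leW g$ if there are Turing functionals $\Phi,\Psi$ such that, for all $x\in\dom(f)$, we have $\Phi(x)\in\dom(g)$ and $\Psi(x,y)\in f(x)$ for every $y\in g(\Phi(x))$. The reduction is \emph{strong}, written $f\lesW g$, if $\Psi$ does not use $x$. It is \emph{relative to} $Z$ if both functionals may consult $Z$. The product $f\times g$ makes one call to each problem in parallel, and $f*g$ makes a call to $g$ followed by a call to $f$.

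We use the following problems.
\begin{itemize}
\item $\CB$ finds a path through an ill-founded tree, and $\CC$ is its restriction to binary trees.
\item $\Lim$ finds the limit of a convergent sequence in $\Baire$, and $\Lim'$ finds a twice iterated limit. With $\J$ the Turing jump operator, $\CC\leW\Lim\eqW\J$.
\item $\SC$ receives a sequence $(T_i)_{i\in\N}$ of trees, not all well-founded, and finds an $i$ such that $T_i$ is ill-founded. It is the strongest problem with codomain $\N$ below $\CB$ \cite[Proposition 2.4]{GPV}.
\end{itemize}

We rely on the normal form theorem for $\Sigma^1_1$ sets. If $A\subseteq\Baire\times\Baire$ is $\Sigma^1_1$, then from $q$ we can compute a tree whose entries are pairs, such that the sequences of first components of its paths are exactly the $p$ with $(q,p)\in A$. Thus finding such a $p$, when one exists, strongly reduces to $\CB$ (cf.\ \cite{KMP}). In particular, $\Lim'$ and $\Lim\times\SC$ reduce to $\CB$. Likewise, $\SC$ can pick an element from a nonempty set of numbers that is $\Sigma^1_1$ uniformly in the input.

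\subsection{Computing with graphs}

A $\Gr$-name of a graph is the characteristic function of its vertices and edges, and an $\EGr$-name is an enumeration of them. Let $\Iso(G)$ be the set of $\Gr$-names of graphs isomorphic to $G$. If $G$ has a hyperarithmetical copy, for instance a computable or c.e.\ one, then $\Iso(G)$ is $\Sigma^1_1$: membership asserts that there is an isomorphism with that copy.

\begin{definition}[{\cite[Definition 4.1]{CP}}]
For $a,b\in\{\chi,e\}$, the instances of $\IS{ab}{G}$ are the graphs $H$ containing an induced copy of $G$, and the solutions are the induced subgraphs of $H$ isomorphic to $G$. The letter $a$ describes the input and $b$ the output, with $\chi$ standing for $\Gr$-names and $e$ for $\EGr$-names. The problems $\SG{ab}{G}$ are defined in the same way, with arbitrary subgraphs in place of induced ones.
\end{definition}

Since $\Gr$-names uniformly compute $\EGr$-names,
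\begin{equation}\label{eq:versions}
\IS{\chi e}{G}\ \lesW\ \IS{\chi\chi}{G},\ \IS{ee}{G}\ \lesW\ \IS{e\chi}{G},
\end{equation}
and similarly for $\SG{}{G}$. So it suffices to prove lower bounds for the version $\chi e$ and upper bounds for the version $e\chi$.

\section{Expanding graphs}\label{sec:expanding}

For a finite set $F\subseteq V(G)$, let $\partial_GF$ be the set of vertices outside $F$ that have a neighbor in $F$.

\begin{definition}
For an infinite graph $G$ and $m\in\N$, let
\[
\beta_G(m):=\sup\{|F| : F\subseteq V(G)\text{ is finite and }|\partial_GF|\leq m\}\in\N\cup\{\infty\}.
\]
We call $G$ \emph{expanding} if $\beta_G(m)<\infty$ for all $m$. A \emph{majorant} of $\beta_G$ is a function $b\in\Baire$ with $b(m)\geq\beta_G(m)$ for all $m$. We call $G$ \emph{$\Sigma^1_1$-expanding} if some nonempty $\Sigma^1_1$ set consists of majorants of $\beta_G$.
\end{definition}

The function $\beta_G$ is nondecreasing, depends only on the isomorphism type of $G$, and cannot increase when edges are added. If $F$ and $\partial_GF$ are finite, then all vertices of $F$ have finite degree. Hence $\beta_G\leq N$ if $G$ has just $N$ vertices of finite degree. Locally finite graphs can be expanding too. In the square grid, every row or column meeting $F$ contains a vertex of $\partial_G F$, so $\beta_G(m)\leq m^2$. The infinite ray has $\beta_G(1)=\infty$.

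\begin{lemma}\label{lem:dich}
For every infinite graph $G$ and every $m$, we have $\min\{\beta_G(m),\beta_{\co G}(m)\}\leq m$. Consequently, if one of $G$ and $\co G$ is not expanding, then the other is $\Sigma^1_1$-expanding.
\end{lemma}
\begin{proof}
Suppose that $F_0$ and $F_1$ are finite sets with more than $m$ elements, such that $|\partial_GF_0|\leq m$ and $|\partial_{\co G}F_1|\leq m$. The vertices of $F_0$ have finite degree in $G$, and those of $F_1$ have finite degree in $\co G$. As $G$ is infinite, $F_0\cap F_1=\emptyset$. Choose
\[
u\in F_0\setminus\partial_{\co G}F_1\quad\text{and}\quad v\in F_1\setminus\partial_GF_0 .
\]
Since $v\notin F_0\cup\partial_GF_0$, the vertices $u$ and $v$ are distinct and not adjacent in $G$. Since $u\notin F_1\cup\partial_{\co G}F_1$, they are not adjacent in $\co G$ either. This is impossible.

If $\beta_{\co G}(m_0)=\infty$, it follows that the computable function $m\mapsto\max\{m,m_0\}$ is a majorant of $\beta_G$. The other case is symmetric.
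\end{proof}

\begin{lemma}\label{lem:definable}
Let $G$ be expanding. If $\Iso(G)$ is $\Sigma^1_1$, or if $V(G)=\N$ and $E(G)$ is $\Sigma^1_1$, then $G$ is $\Sigma^1_1$-expanding.
\end{lemma}
\begin{proof}
The set of majorants of $\beta_G$ is nonempty. A function $b$ belongs to it exactly when the following holds:
\begin{quote}
for all $m$ and all finite $F,W\subseteq V(G)$ with $|W|\leq m$ and $|F|>b(m)$, there is an edge from $F$ to a vertex outside $F\cup W$.
\end{quote}
In the first case, this is equivalent to the existence of a $p\in\Iso(G)$ naming a graph that satisfies the condition, which is $\Sigma^1_1$. In the second case, the condition is $\Sigma^1_1$ as it stands, because $E(G)$ occurs only positively and under number quantifiers.
\end{proof}

We say that a graph $K$ \emph{lies along} a tree $T$ if $V(K)\subseteq T$ and adjacent vertices of $K$ are comparable strings. For a set $X$ of strings, put $X_\sigma:=\{\tau\in X:\sigma\sqsubseteq\tau\}$.

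\begin{lemma}\label{lem:cone}
Let $K$ be an expanding graph that lies along $T$, let $X=V(K)$, and let $\sigma$ be a string.
\begin{enumerate}
\item[(i)] If $|X_{\sigma i}|>\beta_K(|\sigma|+1)$, then $X_{\sigma i}$ is infinite.
\item[(ii)] If $X_\sigma$ is infinite, then $X_{\sigma i}$ is infinite for some $i$, and $\sigma$ is an initial segment of a path through $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I\subseteq\N$ and $F=\bigcup_{i\in I}X_{\sigma i}$. A vertex outside $F$ that is comparable with a member of $F$ must be one of the $|\sigma|+1$ initial segments of $\sigma$. So if $F$ is finite, then $|F|\leq\beta_K(|\sigma|+1)$. Taking $I$ to be a singleton gives (i).

If $X_\sigma$ were infinite and every $X_{\sigma i}$ finite, then finite sets $I$ would yield arbitrarily large finite sets $F$, contradicting this bound. Iterating, we obtain an $x\in\Baire$ extending $\sigma$ such that every $X_{x[n]}$ is infinite. Since $X\subseteq T$, this $x$ is a path through $T$.
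\end{proof}

Given a tree $T$, let $\A(T)$ be the graph with vertex set $T$ in which $\sigma$ and $\tau$ are adjacent if they are comparable and $|\sigma|$ is adjacent to $|\tau|$ in $\U$. This is the graph $\A^{\sqsubseteq}(T,\U)$ of \cite[\S3]{CP}. Its $\Gr$-name is computable from $T$, and all its subgraphs lie along $T$. The nodes on any path induce a copy of $\U$. Thus $\A(T)$ and $\co{\A(T)}$ are universal when $T$ is ill-founded.

We note in passing a consequence for the decision problem, proved in \cite[\S3]{CP} for infinite c.e.\ graphs.

\begin{corollary}
For every infinite graph $G$, there is a computable map from trees to $\Gr$-names such that a tree is ill-founded if and only if its image contains an induced copy of $G$.
\end{corollary}
\begin{proof}
Use $\A(T)$ if $G$ is expanding and $\co{\A(T)}$ otherwise, and apply Lemmas \ref{lem:dich} and \ref{lem:cone}(ii).
\end{proof}

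The next lemma is the step that eliminates the oracle.

\begin{lemma}\label{lem:decode}
Let $G$ be $\Sigma^1_1$-expanding. There are Turing functionals $\Phi$ and $\Psi$ with the following property. For every ill-founded tree $T$, the tree $S=\Phi(T)$ is ill-founded. Moreover, whenever $K\cong G$ lies along $S$, the functional $\Psi$ maps every enumeration of $V(K)$ to a path through $T$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a nonempty $\Sigma^1_1$ set of majorants of $\beta_G$. The set of shifted functions $n\mapsto b(n+2)$, for $b\in\mathcal B$, is again $\Sigma^1_1$. Fix a computable tree $Q$, whose entries are pairs, such that the sequences of first components of its paths are exactly these shifted functions.

Let $S$ consist of the strings $\str{\str{a_0,t_0,w_0},\dots,\str{a_{n-1},t_{n-1},w_{n-1}}}$ such that
\[
\str{a_0,\dots,a_{n-1}}\in T\quad\text{and}\quad\str{\str{t_0,w_0},\dots,\str{t_{n-1},w_{n-1}}}\in Q .
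\]
This tree is computable from $T$ and ill-founded. On every path through $S$,
\begin{equation}\label{eq:ahead}
t_n\geq\beta_G(n+2)\quad\text{for all }n.
\end{equation}

Let $K\cong G$ lie along $S$, and let $X=V(K)$. From an enumeration of $X$ we compute strings $\sigma_n$ and numbers $k_n$ such that
\[
|\sigma_n|=n,\qquad X_{\sigma_n}\text{ is infinite},\qquad k_n\geq\beta_G(n+1).
\]
Begin with $\sigma_0=\str{}$ and $k_0=\beta_G(1)$. This one number is built into $\Psi$.

Given $\sigma_n$ and $k_n$, enumerate $X$ until, for some $i$, more than $k_n$ elements of $X_{\sigma_ni}$ have appeared. By Lemma~\ref{lem:cone}(ii), the search terminates. Let $\sigma_{n+1}=\sigma_ni$, and let $k_{n+1}$ be the middle component of the triple $i$. By Lemma~\ref{lem:cone}(i), the set $X_{\sigma_{n+1}}$ is infinite. By Lemma~\ref{lem:cone}(ii), $\sigma_{n+1}$ is then an initial segment of a path through $S$. Applying \eqref{eq:ahead} to that path gives $k_{n+1}\geq\beta_G(n+2)$, as required.

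The union of the $\sigma_n$ is a path through $S$, and $\Psi$ outputs its first components.
\end{proof}

\section{Searching the (induced) subgraph without an oracle}\label{sec:search}

We first state the three results of this section on graphs, and then prove them.

\begin{theorem}\label{thm:main}
For every infinite graph $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Iso(G)$ is $\Sigma^1_1$;
\item[(ii)] at least one of the four problems $\IS{}{G}$ is Weihrauch reducible to $\CB$;
\item[(iii)] all four problems $\IS{}{G}$ are strongly Weihrauch equivalent to $\CB$.
\end{enumerate}
In particular, (iii) holds for every infinite hyperarithmetical graph. The same equivalences hold relative to any oracle $Z$, with $\Sigma^1_1(Z)$ in (i).
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $G$ be an infinite graph. Then $\CB\lesW\IS{\chi e}{G}$ in each of the following cases:
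\begin{enumerate}
\item[(a)] $\Iso(G)$ is $\Sigma^1_1$;
\item[(b)] $G$ has a copy with vertex set $\N$ whose edge relation is $\Sigma^1_1$ or $\Pi^1_1$;
\item[(c)] $G$ or $\co G$ has only finitely many vertices of finite degree;
\item[(d)] $G$ or $\co G$ is not expanding.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sub}
If $G$ is expanding, then Theorem~\ref{thm:main} also holds with $\SG{}{G}$ in place of $\IS{}{G}$.
\end{theorem}

Theorem~\ref{thm:sub} extends \cite[Theorem 4.6]{CP}, which treats computable and c.e.\ graphs with finitely many vertices of finite degree. For example, it applies to the square grid. The assumption that $G$ is expanding cannot be dropped, since finding a ray is strictly weaker than $\CB$ \cite[\S4.3]{CP}.

\subsection{The lower and upper bounds}

\begin{proposition}\label{prop:lower}
If $G$ is $\Sigma^1_1$-expanding, then $\CB$ strongly reduces to each of $\SG{\chi e}{G}$, $\IS{\chi e}{G}$ and $\IS{\chi e}{\co G}$.
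\end{proposition}
\begin{proof}
Given an ill-founded tree $T$, compute $S$ as in Lemma~\ref{lem:decode}. Submit $\A(S)$ to the first two problems, and $\co{\A(S)}$ to the third. These graphs are universal, so they are valid instances. In each case, the vertex set of a solution is the vertex set of a subgraph of $\A(S)$ isomorphic to $G$. That subgraph lies along $S$, so Lemma~\ref{lem:decode} computes a path through $T$ from the solution alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Proposition~\ref{prop:lower}, it suffices to show that $G$ or $\co G$ is $\Sigma^1_1$-expanding. In case (c), one of $\beta_G$ and $\beta_{\co G}$ has a constant majorant. Case (d) is Lemma~\ref{lem:dich}. In cases (a) and (b), we may therefore assume that both $G$ and $\co G$ are expanding. Now apply Lemma~\ref{lem:definable}, to $\co G$ if the edge relation is $\Pi^1_1$ and to $G$ otherwise.
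\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). The lower bound is Theorem~\ref{thm:lower}(a). For the upper bound we argue as in \cite[Proposition 4.3]{CP}. Given an $\EGr$-name $q$ of an instance $H$, the set
\[
\{p\in\Iso(G) : p\text{ names an induced subgraph of }H\}
\]
is nonempty and $\Sigma^1_1$ uniformly in $q$. Hence $\IS{e\chi}{G}\lesW\CB$, and (iii) follows from \eqref{eq:versions}.

Clearly (iii) implies (ii). Assume (ii). By \eqref{eq:versions}, some $\Phi,\Psi$ witness $\IS{\chi e}{G}\leW\CB$. Let $u$ be the $\Gr$-name of $\U$. Then $\Phi(u)$ is a computable ill-founded tree, and $\Psi(u,x)$ enumerates a copy of $G$ for every path $x$ through it. So a $\Gr$-name $p$ belongs to $\Iso(G)$ exactly when there are a path $x$ through $\Phi(u)$ and an isomorphism between the graphs named by $p$ and by $\Psi(u,x)$. This is a $\Sigma^1_1$ condition, which proves (i).

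All the arguments, including those of \S\ref{sec:expanding}, relativize to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
If $\Iso(G)$ is $\Sigma^1_1$, the lower bound follows from Lemma~\ref{lem:definable} and Proposition~\ref{prop:lower}. The rest is the preceding proof with the word ``induced'' omitted.
\end{proof}

\begin{remark}
Condition (i) is strictly weaker than having a hyperarithmetical copy. Greenberg, Montalb\'an and Slaman \cite{GMS13} built a structure whose copies are computable from exactly the non-hyperarithmetical sets. By \cite{HKSS}, some graph $G$ has the same property. We use the majority argument known from the study of co-null degree spectra (cf.\ \cite{GMS11}).

By the Lebesgue density theorem, a single functional $\Theta$ computes a member of $\Iso(G)$ from a set of oracles of measure greater than $1/2$. Then $p\in\Iso(G)$ if and only if the set of $Y$ for which $\Theta(Y)$ and $p$ name isomorphic graphs has measure greater than $1/2$. This condition is $\Sigma^1_1$, because having a section of measure greater than $1/2$ in a given $\Sigma^1_1$ set is a $\Sigma^1_1$ property \cite{Kec}.
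\end{remark}

\subsection{Relational structures}

Let $L$ be a finite relational language, and let $M$ be a countably infinite $L$-structure. The problem $\mathsf{Copy}_M$ receives the characteristic functions of an $L$-structure into which $M$ embeds. It has to enumerate the domain of a substructure isomorphic to $M$. We define $\Iso(M)$ as for graphs. If $L$ is unary, then $\mathsf{Copy}_M$ is computable: it suffices to collect the right number of elements of each of the finitely many atomic types. Every other language behaves like that of graphs.

\begin{theorem}
If $L$ has a symbol of arity at least $2$, then $\mathsf{Copy}_M\eqW\CB$ if and only if $\Iso(M)$ is $\Sigma^1_1$. In that case $\mathsf{Copy}_M\eqsW\CB$.
\end{theorem}
\begin{proof}
Let $\U_L$ be a computable presentation on $\N$ of the Fra\"iss\'e limit of the finite $L$-structures. Every countable $L$-structure embeds into it. With $\U_L$ in place of $\U$, the upper bound and the necessity of the condition are proved as in Theorem~\ref{thm:main}.

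For the lower bound, let $\Gamma(M)$ be the Gaifman graph of $M$, in which distinct elements are adjacent if they occur together in a tuple satisfying some relation. Let $\co M$ be obtained by complementing all relations. Fix a symbol $R$ of arity at least $2$. If distinct $u,v$ are not adjacent in $\Gamma(M)$, then $R(u,v,\dots,v)$ holds in $\co M$. So $\Gamma(\co M)$ contains all edges of $\co{\Gamma(M)}$. By Lemma~\ref{lem:dich}, one of $\Gamma(M)$ and $\Gamma(\co M)$ is expanding. Complementing inputs shows that $\mathsf{Copy}_M\eqsW\mathsf{Copy}_{\co M}$, so we may assume that $\Gamma(M)$ is expanding. Its isomorphism class is $\Sigma^1_1$, so it is $\Sigma^1_1$-expanding by Lemma~\ref{lem:definable}.

Given an ill-founded tree $T$, let $S$ be the tree that Lemma~\ref{lem:decode} provides for $\Gamma(M)$. Make $S$ into an $L$-structure by letting a relation hold of $(\sigma_1,\dots,\sigma_k)$ when these strings are pairwise comparable and the relation holds of $(|\sigma_1|,\dots,|\sigma_k|)$ in $\U_L$. Every path carries a copy of $\U_L$, so this is an instance of $\mathsf{Copy}_M$. The Gaifman graph of any solution lies along $S$, and Lemma~\ref{lem:decode} recovers a path through $T$.
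\end{proof}

\section{The induced subgraph problem for arbitrary graphs}\label{sec:arbitrary}

We now drop all definability assumptions on $G$. Call a problem $f$ \emph{closed-valued} if $f(x)$ is a closed subset of $\Baire$ for every $x\in\dom(f)$. Examples are $\CB$, $\CC$, $\SC$, $\Lim\times\SC$, and all single-valued functions on $\Baire$.

\begin{theorem}\label{thm:common}
Let $f$ be a closed-valued problem, and let $b\in\{\chi,e\}$.
\begin{enumerate}
\item[(i)] $f\leW\IS{\chi b}{G}$ for every infinite graph $G$ if and only if $f\leW\SC$.
\item[(ii)] $f\leW\IS{eb}{G}$ for every infinite graph $G$ if and only if $f\leW\Lim\times\SC$.
\end{enumerate}
\end{theorem}

The second theorem shows that Theorem~\ref{thm:lower}(b) does not extend even to unions of a $\Sigma^1_1$ set and a $\Pi^1_1$ set.

\begin{theorem}\label{thm:counter}
There is a graph $G$ with vertex set $\N$, whose edge relation is the union of a $\Sigma^1_1$ set and a $\Pi^1_1$ set, such that
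\[
\CC\not\leW\IS{\chi\chi}{G}\quad\text{and}\quad\Lim'\not\leW\IS{e\chi}{G}.
\]
All four problems $\IS{}{G}$ are Weihrauch incomparable with $\CB$, and $\IS{ee}{G}\not\leW\IS{\chi\chi}{G}$.
\end{theorem}

We prove the two theorems in four steps.

\subsubsection*{Step 1: lower bounds that hold for every graph}

\begin{proposition}\label{prop:common}
For every infinite graph $G$,
\[
\SC\leW\IS{\chi e}{G}\quad\text{and}\quad\Lim\times\SC\leW\IS{ee}{G}.
\]
\end{proposition}
\begin{proof}
If $\co G$ is not expanding, both reductions follow from Theorem~\ref{thm:lower}(d). So assume that $\co G$ is expanding. Given an instance $(T_i)_{i\in\N}$ of $\SC$, let $T$ be the ill-founded tree consisting of $\str{}$ and the strings $i\tau$ with $\tau\in T_i$.

For the first reduction, submit $\co{\A(T)}$. The vertex set $X$ of a solution induces a copy of $\co G$ in $\A(T)$. Search for an $i$ with $|X_{\str{i}}|>\beta_{\co G}(1)$. By Lemma~\ref{lem:cone}, such an $i$ exists, and $T_i$ is ill-founded for any such $i$.

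For the second reduction, we are also given $p\in\Baire$ and must compute $\J(p)$. Let $h(r)=s+1$ if the $r$-th machine with oracle $p$ halts on input $r$ in exactly $s$ steps, and let $h(r)=0$ if it does not halt. It suffices to compute $h$.

Let $S$ be the tree of all strings $\str{\str{a_0,k_0},\dots,\str{a_{n-1},k_{n-1}}}$ with $\str{a_0,\dots,a_{n-1}}\in T$. Call such a string \emph{wrong} if $k_r\neq h(r)$ for some $r<n$. Being wrong is c.e.\ in $p$, uniformly. Let $H$ be obtained from $\co{\A(S)}$ by joining each wrong string to all other vertices. We can compute an $\EGr$-name of $H$. Pairing a path through $T$ with $h$ gives a path through $S$ with no wrong node, so $H$ is universal.

Let $X$ be the vertex set of a solution. Then $\co{H_{\restriction X}}$ is a copy of $\co G$ that lies along $S$, and the wrong members of $X$ are isolated in it. Hence at most $\beta_{\co G}(0)$ members of $X$ are wrong. To compute $h(r)$, wait for $\beta_{\co G}(0)+1$ members of $X$ of length greater than $r$ that agree on $k_r$. They exist because, by Lemma~\ref{lem:cone}(ii), $X_\sigma$ is infinite for some $\sigma$ of length $r+1$. One of them is not wrong, so their common value is $h(r)$.

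Finally, search for a pair $i=\str{a,k}$ with $|X_{\str{i}}|>\beta_{\co G}(1)$. As before, the search succeeds and $T_a$ is ill-founded.
\end{proof}

\subsubsection*{Step 2: stems and placements}

A \emph{stem} is a pair $c=(P,A)$, where $P$ is a finite, possibly empty graph and $A\subseteq V(P)$ is a set of \emph{marked} vertices. For a graph $K$, let $c\triangleright K$ be the disjoint union of $P$ and $K$ together with all edges between $A$ and $V(K)$. A graph $G$ \emph{begins with} $c$ if $G\cong c\triangleright K$ for some $K$. The product of $c=(P,A)$ and $d=(P',A')$ is the stem $cd:=(c\triangleright P',A\cup A')$. Thus $cd\triangleright K\cong c\triangleright(d\triangleright K)$.

For a graph $H$ and finite sets $B\subseteq F\subseteq V(H)$, let $H(F,B)$ be the set of vertices outside $F$ whose set of neighbors in $F$ is exactly $B$. We call $(F,B)$ a \emph{placement} of $c$ in $H$ if $(H_{\restriction F},B)\cong c$ and $H(F,B)$ is large. A finite binary string $\alpha$ is \emph{legal} for $(F,B)$ if
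\[
F\subseteq\alpha^{-1}(1)\subseteq F\cup H(F,B).
\]
Being a placement is $\Sigma^1_1$, and legality is decidable, uniformly in the $\Gr$-name of $H$.

\begin{lemma}\label{lem:place}
Let $H$ be a graph and $c$ a stem.
\begin{enumerate}
\item[(i)] If $H$ is universal, then $c$ has a placement in $H$.
\item[(ii)] Let $\alpha$ be legal for a placement $(F,B)$ of $c$. Then there are a stem $d$ and a placement $(F',B')$ of $cd$ with $F'=\alpha^{-1}(1)$, such that every string legal for $(F',B')$ is legal for $(F,B)$.
\item[(iii)] Let $(F,B)$ be a placement of $c$, let $\alpha^{-1}(1)=F$, and let $G$ begin with $c$. Then there is a set $X\subseteq F\cup H(F,B)$ such that $\alpha$ is an initial segment of $X$ and $H_{\restriction X}\cong G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), embed $c\triangleright\U$ into $H$.

For (ii), let $F_1=\alpha^{-1}(1)\setminus F$. Partition $H(F,B)\setminus F_1$ according to the set of neighbors in $F_1$. By Lemma~\ref{lem:indiv}, the piece corresponding to some $B_1\subseteq F_1$ is large. Put $d=(H_{\restriction F_1},B_1)$, $F'=F\cup F_1$ and $B'=B\cup B_1$. Since $F_1\subseteq H(F,B)$, we have $(H_{\restriction F'},B')\cong cd$. The large piece is $H(F',B')$. The claim about legal strings holds because $F\subseteq F'$ and $F'\cup H(F',B')\subseteq F\cup H(F,B)$.

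For (iii), write $G\cong c\triangleright K$. Embed $K$ into the large set $\{v\in H(F,B):v\geq|\alpha|\}$, and let $X$ be the union of $F$ and the image.
\end{proof}

Consider a reduction of a problem $f$ to $\IS{\chi\chi}{G}$, with forward functional $\Phi$. The name of a solution is computable from $\Phi(x)$ and the characteristic function of its vertex set $X$. We may therefore regard the backward functional as a functional $\Psi(x,X)$. For a binary string $\alpha$, let $\Psi(x,\alpha)$ be the finite string that $\Psi$ outputs within $|\alpha|$ steps without reading its second argument beyond $\alpha$. This string is computable from $x$ and $\alpha$, and is monotone in $\alpha$.

\begin{definition}
Let $f$ be a problem, $x\in\dom(f)$, and $\Phi,\Psi$ arbitrary functionals. A stem $c$ \emph{defeats} $(\Phi,\Psi)$ at $x$ if $\Phi(x)$ is the $\Gr$-name of a graph $H$, and there are a placement $(F,B)$ of $c$ in $H$ and a string $\alpha$ with $\alpha^{-1}(1)=F$ such that one of the following holds:
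\begin{enumerate}
\item[(D1)] $\Psi(x,\alpha)$ is not an initial segment of any element of $f(x)$;
\item[(D2)] the lengths of $\Psi(x,\gamma)$ are bounded, as $\gamma$ ranges over the extensions of $\alpha$ that are legal for $(F,B)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:defeat}
Let $G$ be universal, and let $x\in\dom(f)$. Suppose that $\Phi(x)$ is not the $\Gr$-name of a universal graph, or that $G$ begins with a stem that defeats $(\Phi,\Psi)$ at $x$. Then $(\Phi,\Psi)$ does not witness $f\leW\IS{\chi\chi}{G}$.
\end{lemma}
\begin{proof}
In the first case, $\Phi(x)$ is not an instance of $\IS{\chi\chi}{G}$. In the second case, apply Lemma~\ref{lem:place}(iii) to the witnesses $(F,B)$ and $\alpha$, obtaining a solution $X$. Every initial segment of $X$ that extends $\alpha$ is legal. Under (D1), $\Psi(x,X)$ is not an element of $f(x)$. Under (D2), it is not total.
\end{proof}

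\begin{lemma}\label{lem:greedy}
Suppose that $f(x)$ is closed, that $\Phi(x)$ is the $\Gr$-name of a graph $H$, and that $(F,B)$ is a placement of $c$ in $H$. If no stem of the form $cd$ defeats $(\Phi,\Psi)$ at $x$, then an element of $f(x)$ can be computed uniformly from $x$, $F$ and $B$.
\end{lemma}
\begin{proof}
Let $\alpha$ be any string legal for $(F,B)$, and take $d$ and $(F',B')$ from Lemma~\ref{lem:place}(ii). Since $cd$ does not defeat $(\Phi,\Psi)$ at $x$, both (D1) and (D2) fail for $(F',B')$ and $\alpha$. So $\Psi(x,\alpha)$ is an initial segment of an element of $f(x)$. Moreover, $\alpha$ has extensions $\gamma$ with $\Psi(x,\gamma)$ arbitrarily long that are legal for $(F',B')$, and hence for $(F,B)$.

Legality for $(F,B)$ is decidable from $x$. Starting from any legal string, we can therefore find by search a chain $\alpha_0\sqsubseteq\alpha_1\sqsubseteq\cdots$ of legal strings with $|\Psi(x,\alpha_n)|\geq n$. The union of the strings $\Psi(x,\alpha_n)$ lies in the closure of $f(x)$, which is $f(x)$.
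\end{proof}

\subsubsection*{Step 3: proof of Theorem~\ref{thm:common}}

The right-to-left implications follow from Proposition~\ref{prop:common} and \eqref{eq:versions}. For the converse implications, it suffices to treat $b=\chi$.

For (i), suppose that $f\not\leW\SC$. List all pairs of functionals as $(\Phi_n,\Psi_n)_{n\in\N}$. We choose stems $d_0,d_1,\dots$ recursively, writing $c_n=d_0\cdots d_{n-1}$.

If $\Phi_n(x)$ fails to name a universal graph for some $x\in\dom(f)$, let $d_n$ be the empty stem. Otherwise, by Lemma~\ref{lem:place}(i), the placements of $c_n$ in the graph named by $\Phi_n(x)$ form a nonempty set for every $x\in\dom(f)$. This set is $\Sigma^1_1$ uniformly in $x$, so one call to $\SC$ finds a placement. If no stem $c_nd$ defeated $(\Phi_n,\Psi_n)$ at any $x\in\dom(f)$, Lemma~\ref{lem:greedy} would then give $f\leW\SC$. Hence we can choose $d_n$ such that $c_nd_n$ defeats $(\Phi_n,\Psi_n)$ at some $x\in\dom(f)$.

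Form the disjoint union of $\U$ and the graphs of all the stems $d_n$. Join each marked vertex of $d_n$ to every vertex of $\U$, and to every vertex of $d_m$ for $m>n$. The resulting graph $G$ is universal and begins with every $c_n$. By Lemma~\ref{lem:defeat}, $f\not\leW\IS{\chi\chi}{G}$.

For (ii), define a closed-valued problem $f^\dagger$ on $\{\J(x):x\in\dom(f)\}$ by $f^\dagger(\J(x)):=f(x)$. From $\J(x)$ we can uniformly compute both $x$ and the $\Gr$-name of a graph enumerated by a given functional on input $x$. Therefore, for every $G$,
\begin{equation}\label{eq:dagger}
f\leW\IS{e\chi}{G}\quad\Longrightarrow\quad f^\dagger\leW\IS{\chi\chi}{G}.
\end{equation}
If the left side holds for all infinite $G$, then (i) gives $f^\dagger\leW\SC$. The set of solutions to the instance of $\SC$ that this reduction computes from $\J(x)$ is $\Sigma^1_1$ uniformly in $x$. So, given $x$, we can obtain a member of this set from $\SC$ while obtaining $\J(x)$ from $\Lim$ in parallel. Running the backward functional then solves $f(x)$. Thus $f\leW\Lim\times\SC$. \qed

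\begin{remark}
The restriction to closed-valued problems is necessary. Let $T$ be a computable ill-founded tree with no hyperarithmetical path. For any infinite $G$, submit $\A(T)$ if $G$ is expanding and $\co{\A(T)}$ otherwise. By Lemma~\ref{lem:cone}(ii), some path through $T$ is arithmetical in any given solution. So the problem of producing a non-hyperarithmetical sequence reduces to every $\IS{\chi e}{G}$. It does not reduce to $\Lim\times\SC$, whose computable instances have arithmetical solutions.
\end{remark}

\subsubsection*{Step 4: proof of Theorem~\ref{thm:counter}}

To control the complexity of the graph, we arrange the construction of Step 3 on a tree of outcomes, and we give each outcome its own vertices in advance.

\emph{Requirements.}
Let $f_0=\CC$, and let $x_0$ be a computable infinite binary tree with no computable path. Let $f_1=(\Lim')^\dagger$, and let $x_1=\J(z)$, where $z$ is a computable instance of $\Lim'$ with solution $\emptyset''$. For $j\in\{0,1\}$, the instance $x_j$ is arithmetical, and $f_j(x_j)$ is a closed set with no $x_j$-computable element. The set of initial segments of elements of $f_j(x_j)$ is also arithmetical.

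Effectively list all triples $(j,\Phi,\Psi)$ and call them \emph{requirements}. A stem \emph{meets} $(j,\Phi,\Psi)$ if it defeats $(\Phi,\Psi)$ at $x_j$ with respect to $f_j$. This relation between stems and requirements is $\Sigma^1_1$, since largeness is its only non-arithmetical ingredient. Lemmas \ref{lem:place}(i) and \ref{lem:greedy} give:
\begin{itemize}
\item[($*$)] if $\Phi(x_j)$ names a universal graph, then for every stem $c$ some stem $cd$ meets $(j,\Phi,\Psi)$.
\end{itemize}

\emph{The tree of outcomes.}
Let $(d_k)_{k<\omega}$ be a computable list of all stems up to isomorphism, and let $d_\omega$ be the empty stem. For a finite string $\nu$ with entries in $\N\cup\{\omega\}$, put $c_\nu=d_{\nu(0)}\cdots d_{\nu(|\nu|-1)}$. Call $\nu$ \emph{viable} if, for each $n<|\nu|$, either $\nu(n)=\omega$ or $c_{\nu[n+1]}$ meets the $n$-th requirement. Viability is $\Sigma^1_1$ and is preserved by taking initial segments and by appending $\omega$.

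Define $g$ recursively by letting $g(n)$ be the least $k\leq\omega$ such that $g[n]k$ is viable. Let $(j,\Phi,\Psi)$ be the $n$-th requirement. If $g(n)<\omega$, then $c_{g[n+1]}$ meets it. If $g(n)=\omega$, then $\Phi(x_j)$ does not name a universal graph, by ($*$). So by Lemma~\ref{lem:defeat}, any universal graph $G$ that begins with all the stems $c_{g[n]}$ satisfies
\begin{equation}\label{eq:goal}
f_0\not\leW\IS{\chi\chi}{G}\quad\text{and}\quad f_1\not\leW\IS{\chi\chi}{G}.
\end{equation}

Write $\nu<_L\mu$ if the two strings are incomparable and $\nu$ is smaller at their first disagreement. Let $D$ be the set of all $\mu$ for which there is no viable $\nu<_L\mu$. Then $D$ is $\Pi^1_1$. By the minimality in the definition of $g$, every $g[n]$ belongs to $D$.

\emph{Construction.}
The vertex set of $G$ is the disjoint union of $V(\U)$ and one finite \emph{block} $P_\nu$ for each nonempty string $\nu$. The block $P_\nu$ is a copy of the stem $d_k$, including its marking, where $k$ is the last entry of $\nu$. We identify this vertex set computably with $\N$. The edges inside $\U$ and inside each block are the given ones. For every other pair of vertices, we declare that one of them \emph{rules}, and we join the two if and only if the ruling vertex is marked. For $u\in P_\nu$, the rules are as follows.
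\begin{itemize}
\item If $v\in V(\U)$, or if $v\in P_\mu$ with $\mu$ a proper extension of $\nu$, then $u$ rules.
\item If $v\in P_\mu$ with $\nu<_L\mu$, then $v$ rules if $\mu\in D$, and $u$ rules otherwise.
\end{itemize}

\emph{Verification.}
For pairs of the last kind, adjacency means
\[
(v\text{ is marked and }\mu\in D)\quad\text{or}\quad(u\text{ is marked and }\mu\notin D).
\]
For all other pairs it is decidable. Hence $E(G)$ is the union of a $\Pi^1_1$ set and a $\Sigma^1_1$ set.

Let $n\geq1$ and $u\in P_{g[n]}$. We claim that $u$ rules over every vertex $v$ outside $P_{g[1]}\cup\dots\cup P_{g[n]}$. This is immediate if $v\in V(\U)$, or if $v\in P_\mu$ with $\mu$ extending $g[n]$. Otherwise $v\in P_\mu$ with $\mu$ incomparable to $g[n]$. If $g[n]<_L\mu$, then $\mu\notin D$ because $g[n]$ is viable, so $u$ rules. If $\mu<_Lg[n]$, then $u$ rules because $g[n]\in D$. This proves the claim.

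It follows that $G$ begins with every $c_{g[n]}$. It is universal because it contains $\U$, so \eqref{eq:goal} holds. Thus $\CC\not\leW\IS{\chi\chi}{G}$, and \eqref{eq:dagger} gives $\Lim'\not\leW\IS{e\chi}{G}$.

Since $\Lim'\leW\CB$, none of the four problems is above $\CB$. By Theorem~\ref{thm:main}, none is below $\CB$ either. Finally, $\CC\leW\Lim\leW\IS{ee}{G}$ by Proposition~\ref{prop:common}, so $\IS{ee}{G}\not\leW\IS{\chi\chi}{G}$. \qed

\medskip
The failure in Theorem~\ref{thm:counter} disappears if a second call is allowed.

\begin{proposition}\label{prop:two}
For every infinite graph $G$, we have $\CB\leW\IS{\chi e}{G}*\IS{\chi e}{G}$.
\end{proposition}
\begin{proof}
Let $K\in\{G,\co G\}$ be expanding. A first call, on input $\U$, returns a name $q$ of a copy of $G$. The set of majorants of $\beta_K$ is arithmetical in $q$, uniformly. So we can compute from $q$ a tree $Q$ as in the proof of Lemma~\ref{lem:decode} for $K$. The second call is then used as in Proposition~\ref{prop:lower}.
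\end{proof}

\section{Conclusions and open problems}

Theorem~\ref{thm:main} answers \cite[Question 5.3]{CP} and characterizes the infinite graphs for which $\IS{}{G}$ has the degree of $\CB$. For the lower bound alone, we have located where it first fails in terms of the complexity of the edge relation, and we have found what remains of it for all graphs. We have not characterized the individual graphs that satisfy it.

\begin{question}
Is there a structural description of the infinite graphs $G$ with $\CB\leW\IS{\chi e}{G}$?
\end{question}

Proposition~\ref{prop:two} uses its two calls consecutively.

\begin{question}
Does $\CB$ reduce, for every infinite graph $G$, to finitely or countably many parallel calls to $\IS{\chi e}{G}$?
\end{question}

For non-induced subgraphs, expansion is a sufficient condition but not a necessary one. A cycle with a ray attached is not expanding, yet its subgraph problem is equivalent to $\CB$ \cite[\S4.2]{CP}.

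\begin{question}
Which computable graphs $G$ that are not expanding satisfy $\SG{\chi e}{G}\eqW\CB$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHW} Z.~BeMent, J.~L.~Hirst and A.~Wallace (2021): \emph{Reverse mathematics and Weihrauch analysis motivated by finite complexity theory}. Computability 10(4), pp.~343--354.

\bibitem{BGP} V.~Brattka, G.~Gherardi and A.~Pauly (2021): \emph{Weihrauch complexity in computable analysis}. In: Handbook of Computability and Complexity in Analysis, Springer, pp.~367--417.

\bibitem{Cam} P.~J.~Cameron (1997): \emph{The random graph}. In: The Mathematics of Paul Erd\H{o}s II, Springer, pp.~333--351.

\bibitem{CJS} P.~A.~Cholak, C.~G.~Jockusch and T.~A.~Slaman (2001): \emph{On the strength of Ramsey's theorem for pairs}. Journal of Symbolic Logic 66(1), pp.~1--55.

\bibitem{CP} V.~Cipriani and A.~Pauly (2025): \emph{Embeddability of graphs and Weihrauch degrees}. Journal of Mathematical Logic, article 2550011. arXiv:2305.00935.

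\bibitem{GPV} J.~L.~Goh, A.~Pauly and M.~Valenti (2021): \emph{Finding descending sequences through ill-founded linear orders}. Journal of Symbolic Logic 86(2). arXiv:2010.03840.

\bibitem{GMS11} N.~Greenberg, A.~Montalb\'an and T.~A.~Slaman (2011): \emph{The Slaman--Wehner theorem in higher recursion theory}. Proceedings of the American Mathematical Society 139, pp.~1865--1869.

\bibitem{GMS13} N.~Greenberg, A.~Montalb\'an and T.~A.~Slaman (2013): \emph{Relative to any non-hyperarithmetic set}. Journal of Mathematical Logic 13(1). arXiv:1110.1907.

\bibitem{HKSS} D.~R.~Hirschfeldt, B.~Khoussainov, R.~A.~Shore and A.~M.~Slinko (2002): \emph{Degree spectra and computable dimensions in algebraic structures}. Annals of Pure and Applied Logic 115, pp.~71--113.

\bibitem{HL} J.~L.~Hirst and S.~Lempp (1995): \emph{Infinite versions of some NP-complete problems}. arXiv:math/9503205.

\bibitem{Kec} A.~S.~Kechris (1973): \emph{Measure and category in effective descriptive set theory}. Annals of Mathematical Logic 5, pp.~337--384.

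\bibitem{KMP} T.~Kihara, A.~Marcone and A.~Pauly (2020): \emph{Searching for an analogue of $\mathsf{ATR}_0$ in the Weihrauch lattice}. Journal of Symbolic Logic 85(3), pp.~1006--1043.

\bibitem{Sacks} G.~E.~Sacks (1990): \emph{Higher Recursion Theory}. Springer.

\end{thebibliography}
\end{document}
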